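# A short proof of scattering below the ground state for quadratic Schrödinger systems in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noguera and Pastor proved that non-radial solutions of quadratic Schrödinger systems on $\mathbb R^5$ scatter below the ground state, provided the system is close enough to mass resonance. We give a short direct proof, which also removes the closeness assumption. It uses an interaction virial functional projected away from the *local* momentum. It needs no concentration-compactness, no Galilean transformation and no specially designed Morawetz weight.

## 1. Introduction

### The result

Consider the system
$$
i\alpha_k\partial_tu_k+\gamma_k\Delta u_k-\beta_ku_k=-f_k(u),\qquad k=1,\dots,l,\tag{1}
$$
for $u:\mathbb R\times\mathbb R^5\to\mathbb C^l$, where $\alpha_k,\gamma_k>0$ and $\beta_k\ge0$. We make the assumptions of [NP1]:

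- **(H1), (H2)** $f(0)=0$, and the first derivatives of $f$ are Lipschitz.
- **(H3)** $f_k=\partial_{\bar z_k}F+\overline{\partial_{z_k}F}$ for some $F:\mathbb C^l\to\mathbb C$.
- **(H4)** There are $\sigma_k>0$ with $\operatorname{Im}\sum_k\sigma_kf_k(z)\bar z_k=0$ for all $z$.
- **(H5)** $F(\lambda z)=\lambda^3F(z)$ for $\lambda>0$.
- **(H6)** $|\operatorname{Re}\int F(v)|\le\int F(|v_1|,\dots,|v_l|)$.
- **(H7)** $F$ is real on $\mathbb R^l$, and $f_k\ge0$ on $\mathbb R_+^l$.
- **(H8)** $F$ is a finite sum of functions, each of which is supermodular on the positive cone of its variables and vanishes when one of them does.

Put $G=\operatorname{Re}F$ and
$$
Q(v)=\sum_k\frac{\sigma_k\alpha_k}2\|v_k\|_2^2,\qquad K(v)=\sum_k\gamma_k\|\nabla v_k\|_2^2,\qquad P(v)=\int G(v)\,dx,
$$
$$
E_0(v)=K(v)-2P(v),\qquad E(v)=E_0(v)+\sum_k\beta_k\|v_k\|_2^2 .
$$
Let $\psi$ be a ground state, that is, a nontrivial real solution of $-\gamma_k\Delta\psi_k+\frac{\sigma_k\alpha_k}2\psi_k=f_k(\psi)$ with least action $\frac12(E_0+Q)$. Let $U(t)$ be the linear flow, which acts on the $k$-th component as $e^{it(\gamma_k\Delta-\beta_k)/\alpha_k}$.

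**Theorem.** *Assume (H1)–(H8). Let $u_0\in H^1(\mathbb R^5;\mathbb C^l)$ satisfy*
$$
Q(u_0)E(u_0)<Q(\psi)E_0(\psi),\qquad Q(u_0)K(u_0)<Q(\psi)K(\psi).\tag{2}
$$
*Then the solution of (1) with $u(0)=u_0$ is global, and there are $u^\pm\in H^1$ such that $\|u(t)-U(t)u^\pm\|_{H^1}\to0$ as $t\to\pm\infty$.*

### Previous results

Noguera and Pastor [NP1, Theorem 1.2] proved this under the additional assumption
$$
|\alpha_k/\gamma_k-\sigma_k|<\varepsilon_1\qquad(k=1,\dots,l),\tag{3}
$$
where $\varepsilon_1$ is small and, in their proof, depends on the solution. When $\alpha_k/\gamma_k=\sigma_k$ the system is *mass resonant* and Galilean invariant. Their proof follows the interaction Morawetz method of Dodson and Murphy [DM].

More is known for the model system with $l=2$, $F=\bar z_1^2z_2$ and $\beta=0$. Hamano [H] treated the resonant case, and Hamano, Inui and Nishimura [HIN] treated radial data. Meng and Xu [MX] applied the method of [DM] at resonance, and Wang and Yang [WY] applied it near resonance.

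Recently Inui and Nishimura [IN] proved the theorem for the model system with arbitrary masses and non-radial data. They start from the critical element built by concentration-compactness in [HIN]. They exclude it by a virial identity orthogonal to the conserved momentum, an idea due to Pausader [P]. The same method is applied to fourth-order equations in [IKN].

### What is new

The main contribution is the proof. Its new ingredient is the functional (11), in which the projection depends on the momentum near each point. This makes the transverse virial argument work on the given solution, with no compactness.

- Compared with [NP1, DM, MX, WY], there are no local Galilean boosts, no convolution weights and no sign analysis of angular derivatives. One ordinary cutoff suffices, and all cutoff errors are bounded in absolute value by a single expression. The passage to scattering uses no fractional derivatives.
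- Compared with [IN], there is no profile decomposition, stability theory, critical element or tracking of a spatial centre.

The proof never uses (3). The theorem therefore contains the main theorem of [NP1] and extends that of [IN] to all systems satisfying (H1)–(H8). To my knowledge this extension is new.

Several ideas are borrowed. Interaction functionals come from [CKSTT], and we average over scales as in [DM]. Projecting away from the momentum comes from [P]. Positivity of the transverse virial below the ground state was found in [IN, IKN]; Section 2 proves a quantitative version directly. The splitting of Duhamel's formula in Section 4 is classical; see [T, DM].

### Standard facts used

By (H2), (H3) and (H5), $f$ is $C^1$ and homogeneous of degree two, and $dG(z)w=\operatorname{Re}\sum_k\overline{f_k(z)}w_k$. Hence $|G(z)|\lesssim|z|^3$, $|f(z)|\lesssim|z|^2$, $|Df(z)|\lesssim|z|$, and
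$$
\operatorname{Re}\sum_k\overline{f_k(u)}\,u_k=3G(u),\qquad \operatorname{Re}\sum_k\overline{f_k(u)}\,\nabla u_k=\nabla G(u).\tag{4}
$$
Besides textbook inequalities, we quote three facts. All three are also quoted in [NP1].

**(A) Local theory** ([NP2, §3], [NP3, §2]). Each $u_0\in H^1$ gives a unique maximal solution in $C_tH^1\cap L^2_{t,\rm loc}W^{1,10/3}$. It conserves $Q$ and $E$, and it is global if it stays bounded in $H^1$. By interpolation it lies in $L^{12/5}_{t,\rm loc}W^{1,3}$.

**(B) Sharp Gagliardo–Nirenberg inequality** ([NP2, Lemma 4.5 and Corollary 4.12], [NP3, §2]). Ground states exist and satisfy $K(\psi)=5Q(\psi)$ and $E_0(\psi)=Q(\psi)$. With $\Lambda:=Q(\psi)^2$,
$$
|P(v)|\le2\big(Q(v)/\Lambda\big)^{1/4}\big(K(v)/5\big)^{5/4}\qquad(v\in H^1).\tag{5}
$$
To get the absolute value, apply the cited inequality to $(|v_1|,\dots,|v_l|)$ and use (H6). Hypotheses (H6)–(H8) enter only through (B). Condition (2) now reads $QE<\Lambda$ and $QK<5\Lambda$ at time zero.

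**(C) Linear estimates** ([C, Chapter 2]). For $2\le r\le\infty$ we have $\|U(t)\phi\|_r\lesssim|t|^{-5(1/2-1/r)}\|\phi\|_{r'}$. On any time interval containing $T$,
$$
\Big\|U(t-T)\phi+\int_T^tU(t-s)h(s)\,ds\Big\|_{L^\infty_tL^2_x\cap L_t^{12/5}L^3_x}\lesssim\|\phi\|_2+\|h\|_{L_t^{12/7}L_x^{3/2}} .
$$

From now on $u$ is the solution in the theorem. Constants may depend on the system and on $u_0$, but not on $t$, $y$ or the parameters $R,\eta,N,L,T$ below. For matrices, $A:B=\sum_{j,m}A_{jm}B_{jm}$.

## 2. Coercivity

For a unit vector $\omega\in S^4$, let
$$
K_\omega(v)=\sum_k\gamma_k\|\omega\cdot\nabla v_k\|_2^2,\qquad K_\omega^\perp(v)=K(v)-K_\omega(v).
$$

**Lemma 1.** *For all $v\in H^1$ and $\omega\in S^4$,*
$$
2|P(v)|\le\big(Q(v)K_\omega(v)/\Lambda\big)^{1/4}K_\omega^\perp(v),\qquad \|v\|_3^3\lesssim\big(Q(v)K_\omega(v)\big)^{1/4}K_\omega^\perp(v).
$$

*Proof.* We may assume $v\neq0$ and, after a rotation, $\omega=e_1$. Put $K_j=K_{e_j}(v)>0$. Apply (5) to $v(\lambda_1x_1,\dots,\lambda_5x_5)$, where $\lambda_j^2=(K_1\cdots K_5)^{1/5}/K_j$. Since $\prod\lambda_j=1$, this leaves $Q$ and $P$ unchanged and replaces $K/5$ by $(K_1\cdots K_5)^{1/5}$. Thus
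$$
|P(v)|\le2\big(Q(v)K_1/\Lambda\big)^{1/4}(K_2K_3K_4K_5)^{1/4}.
$$
The last factor is at most $K^\perp_\omega(v)/4$ by the arithmetic–geometric mean inequality. The second bound follows in the same way from the ordinary inequality $\|v\|_3^3\lesssim Q(v)^{1/4}K(v)^{5/4}$. ∎

**Lemma 2.** *The solution is global and bounded in $H^1$, and $K_\omega(u(t))\le E(u_0)$ for all $t$ and $\omega$.*

*Proof.* Consider the continuous function $\Phi(t,\omega)=Q(u_0)K_\omega(u(t))$ on the connected set $I_{\max}\times S^4$, where $I_{\max}$ is the interval of existence. Wherever $\Phi\le\Lambda$, Lemma 1 and $\beta_k\geq 0$ give
$$
E(u_0)\ge K_\omega(u(t))+K_\omega^\perp(u(t))-2P(u(t))\ge K_\omega(u(t)),
$$
and so $\Phi\le Q(u_0)E(u_0)<\Lambda$. Hence $\Phi$ never equals $\Lambda$.

Since $\sum_j\Phi(0,e_j)=Q(u_0)K(u_0)<5\Lambda$, we have $\Phi<\Lambda$ somewhere, and therefore everywhere. So the displayed inequality always holds. In particular $K(u(t))\le5E(u_0)$, and $u$ is global by (A). ∎

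Define the stress tensor
$$
S_{jm}(v)=2\sum_k\gamma_k\operatorname{Re}(\partial_j\bar v_k\,\partial_mv_k)-\delta_{jm}G(v).
$$
Fix a smooth function $\chi:\mathbb R^5\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Throughout, $\zeta$ denotes $\chi((x-y)/R)$.

**Lemma 3.** *There are $c>0$ and $R_0\ge3$ such that, for all $R\ge R_0$, all $t,y$, and all $b\in\mathbb R^5$ with $|b|\le1$,*
$$
(\mathrm{Id}-b\otimes b):\int S(\zeta u(t))\,dx\ \ge\ c\,\|\zeta u(t)\|_3^3 .
$$

*Proof.* Choose $\theta\in(0,1)$ with $Q(u_0)E(u_0)<\theta^4\Lambda$, and put $v=\zeta u(t)$. We have $Q(v)\le Q(u_0)$, and Lemma 2 gives $K_\omega(v)^{1/2}\le E(u_0)^{1/2}+C/R$. So $Q(v)K_\omega(v)\le\theta^4\Lambda$ for all $\omega$ once $R_0$ is large. By Lemma 1,
$$
(\mathrm{Id}-\omega\otimes\omega):\int S(v)\,dx=2K_\omega^\perp(v)-4P(v)\ge2(1-\theta)K_\omega^\perp(v)\ge c\|v\|_3^3 .
$$
This is the claim for $|b|=1$. For $b=s\omega$ with $0\le s\le1$, write
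$$
\mathrm{Id}-b\otimes b=s^2(\mathrm{Id}-\omega\otimes\omega)+\frac{1-s^2}4\sum_{j=1}^5(\mathrm{Id}-e_j\otimes e_j).
$$
The six coefficients are nonnegative and their sum is at least $1$. ∎

## 3. The interaction estimate

Define the charge density, the charge current and the momentum density by
$$
\rho=\tfrac12\sum_k\sigma_k\alpha_k|u_k|^2,\qquad J=\sum_k\sigma_k\gamma_k\operatorname{Im}(\bar u_k\nabla u_k),\qquad p=\sum_k\alpha_k\operatorname{Im}(\bar u_k\nabla u_k),
$$
and put $q=\frac12\sum_k\gamma_k|u_k|^2$. The functions $\rho,J,p,q,S(u)$ belong to $C(\mathbb R;L^1)$. Each is bounded pointwise by a multiple of
$$
\mu:=|u|^2+|\nabla u|^2+|u|^3,\qquad\text{and}\qquad\sup_t\int\mu\,dx\lesssim1 .
$$
They obey the usual local conservation laws in the sense of distributions:
$$
\partial_t\rho+\operatorname{div}J=0,\tag{6}
$$
$$
\partial_tp_j+\sum_m\partial_mS_{jm}(u)=\partial_j\Delta q.\tag{7}
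$$

To check these, write (1) as $\alpha_k\partial_tu_k=ih_k$ with $h_k=\gamma_k\Delta u_k-\beta_ku_k+f_k(u)$. Then
$$
\partial_t\rho=-\sum_k\sigma_k\operatorname{Im}(\bar u_kh_k),\qquad \partial_tp_j=\sum_k\Big[\partial_j\operatorname{Re}(\bar u_kh_k)-2\operatorname{Re}(\bar h_k\partial_ju_k)\Big].
$$
The first formula and (H4) give (6). In the second, the $\beta_k$ terms cancel, and the nonlinear terms give $3\partial_jG(u)-2\partial_jG(u)$ by (4). The Laplacians give the remaining terms of (7).

For $H^1$ solutions, do this computation after mollifying the equation in $x$, and pass to the limit before using (H4) and (4). The nonlinear terms converge because $f(u)\in L^\infty_tL^{3/2}_x$ and $u\in L^{12/5}_{t,\rm loc}W^{1,3}$.

Away from resonance, $J$ is not a multiple of $p$, and the standard interaction virial contains an uncontrolled term $J(y)\cdot p(x)$. The matrix $B$ below makes this term small, while Lemma 3 keeps the main term positive.

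**Proposition 4.** *For every time interval $I$ of length $T\ge2$,*
$$
\frac1T\int_I\|u(t)\|_3^{45}\,dt\lesssim(\log T)^{-1/2}.\tag{8}
$$

*Proof.* **Step 1: reduction to an interaction quantity.** Let
$$
D(t)=\iint_{|x-y|\le3}|u(t,y)|^2|u(t,x)|^3\,dx\,dy .
$$
Tile $\mathbb R^5$ by unit cubes $\Gamma$, whose diameter is $\sqrt5<3$. By the Hölder and Sobolev inequalities,
$$
\|u\|_{L^3(\Gamma)}\le\|u\|_{L^2(\Gamma)}^{1/6}\|u\|_{10/3}^{5/6}\lesssim\|u\|_{L^2(\Gamma)}^{1/6}.
$$
Hence $\|u\|_{L^3(\Gamma)}^{15}\lesssim\|u\|_{L^2(\Gamma)}^2\|u\|_{L^3(\Gamma)}^3\le D$, and
$$
\|u\|_3^3\lesssim\sup_\Gamma\|u\|_{L^3(\Gamma)}\sum_\Gamma\|u\|_{H^1(\Gamma)}^2\lesssim D^{1/15}.\tag{9}
$$
So it suffices to prove (8) with $D(t)$ in place of $\|u(t)\|_3^{45}$.

**Step 2: the functional.** Fix $R\ge R_0$ and $0<\eta\le1$. Define the momentum near $y$ and its first moments by
$$
\xi_j(t,y)=\int\zeta\,p_j(t,x)\,dx,\qquad V_{jm}(t,y)=\int\zeta\,(x_m-y_m)\,p_j(t,x)\,dx.\tag{10}
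$$
Set
$$
B=\mathrm{Id}-\frac{\xi\otimes\xi}{\eta^2+|\xi|^2},\qquad W=B:V,\qquad M_R(t)=\int\rho(t,y)\,W(t,y)\,dy.\tag{11}
$$
The matrix $B$ has the form required in Lemma 3. It is a fixed smooth, bounded, Lipschitz function of $\xi/\eta$, and
$$
|B\xi|=\frac{\eta^2|\xi|}{\eta^2+|\xi|^2}\le\eta.\tag{12}
$$
Also $|V|\lesssim R$, so $|M_R|\lesssim R$.

**Step 3: its derivative.** All cutoff errors will be bounded by
$$
a=a_R(t,y)=\int_{R\le|x-y|<2R}\mu(t,x)\,dx .
$$
Let $\phi\in C_c^\infty(\mathbb R^5)$, with $\phi$ and its derivatives evaluated at $x-y$. By (7) and direct differentiation,
$$
\partial_t\int\phi\,p_j\,dx=\int\Big(\sum_iS_{ji}(u)\,\partial_i\phi-q\,\partial_j\Delta\phi\Big)dx,\qquad \partial_{y_i}\int\phi\,p_j\,dx=-\int p_j\,\partial_i\phi\,dx .
$$
Apply this to the two weights in (10). Derivatives of $\zeta$ of order $n\ge1$ are $O(R^{-n})$ and vanish off the annulus $R\le|x-y|<2R$. The difference $\zeta S(u)-S(\zeta u)$ is $O(\mu)$ and also vanishes off this annulus. Therefore
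$$
|\nabla_{t,y}\xi|\lesssim\frac aR,\qquad \partial_tV=\int S(\zeta u)\,dx+O(a),\qquad \partial_{y_i}V_{jm}=-\delta_{im}\xi_j+O(a).
$$
The first bound gives $|\nabla_{t,y}B|\,|V|\lesssim\frac a{\eta R}\cdot R=a/\eta$. By the product rule,
$$
\partial_tW=B:\int S(\zeta u)\,dx+O(a/\eta),\qquad \nabla_yW=-B\xi+O(a/\eta).\tag{13}
$$

The function $W$ is $C^1$ and is bounded together with its first derivatives. We may therefore test (6) against it, first inserting a cutoff in $y$ and then removing it. This gives
$$
M_R'(t)=\int(\rho\,\partial_tW+J\cdot\nabla_yW)\,dy .
$$
Insert (13), and use Lemma 3 for the first term and (12) for the second. Since $R\ge3$, we have $\int\rho(y)\|\zeta u\|_3^3\,dy\gtrsim D$. So for some $c'>0$,
$$
c'D(t)\le M_R'(t)+C\eta+\frac C\eta\int\mu(t,y)\,a_R(t,y)\,dy.\tag{14}
$$

**Step 4: averaging over scales.** Take the $N$ radii $R=R_0,2R_0,\dots,2^{N-1}R_0$. Their annuli are disjoint, so
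$$
\sum_R\int\mu\,a_R\,dy\le\Big(\int\mu\,dx\Big)^2\lesssim1 .
$$
Average (14) over these radii and over $t\in I$. Since $|M_R|\lesssim R$, we obtain
$$
\frac1T\int_ID(t)\,dt\lesssim\frac{2^N}{NT}+\eta+\frac1{\eta N}.
$$
Choose $N=\lfloor\log_2T\rfloor$ and $\eta=N^{-1/2}$. Together with (9), this proves (8). ∎

## 4. Proof of the theorem

Global existence is Lemma 2. We prove scattering as $t\to+\infty$. The argument for $t\to-\infty$ is the same, because (8) holds on every interval.

Let $g(t)=\|u(t)\|_3$, a bounded continuous function, and let $\mathcal N=(i\alpha_k^{-1}f_k(u))_k$. Duhamel's formula from time $T$ reads
$$
u(t)=w_T(t)+\int_T^tU(t-s)\mathcal N(s)\,ds,\qquad w_T(t):=U(t-T)u(T).\tag{15}
$$
Since $|\mathcal N|\lesssim|u|^2$, the dispersive estimate gives
$$
\|U(t-s)\mathcal N(s)\|_3\lesssim|t-s|^{-5/6}g(s)^2,\qquad \|U(t-s)\mathcal N(s)\|_\infty\lesssim|t-s|^{-5/2}.\tag{16}
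$$

**Step 1: the free wave $w_T$ is small for a suitable $T$.** For $t\ge T\ge L\ge1$, write
$$
w_T(t)=U(t)u_0+\int_0^{T-L}U(t-s)\mathcal N(s)\,ds+\int_{T-L}^TU(t-s)\mathcal N(s)\,ds .
$$

- The first term tends to $0$ in $L^3$ as $t\to\infty$. This follows from (C) for Schwartz data, and then by density, since $H^1\subset L^3$.
- The second term equals $w_{T-L}(t)-U(t)u_0$, so it is bounded in $L^2$. By (16) it is $O(L^{-3/2})$ in $L^\infty$. Hence it is $O(L^{-1/2})$ in $L^3$.
- By (16) and Hölder's inequality, which applies because $\frac56\cdot\frac{45}{43}<1$, the third term has $L^3$ norm at most
$$
C\int_{T-L}^T(T-s)^{-5/6}g(s)^2\,ds\le C_L\Big(\int_{T-L}^Tg^{45}\,ds\Big)^{2/45}.
$$

For fixed $L$, Proposition 4 forces $\liminf_{T\to\infty}\int_{T-L}^Tg^{45}\,ds=0$. Choosing first $L$ and then $T$, we can therefore make $\sup_{t\ge T}\|w_T(t)\|_3$ as small as we like.

By (C), $\|w_T\|_{L_t^{12/5}L_x^3}\lesssim1$ uniformly in $T$. Interpolating in time, we find for every $\varepsilon>0$ a time $T$ such that
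$$
\|w_T\|_{L^6((T,\infty);L^3)}\le\varepsilon .
$$

**Step 2: the solution is small after time $T$.** By the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-5/6}$ maps $L^3(\mathbb R)$ to $L^6(\mathbb R)$. So (15) and (16) give
$$
\|g\|_{L^6(T,\tau)}\le\varepsilon+C\|g\|_{L^6(T,\tau)}^2\qquad(\tau>T).
$$
If $\varepsilon$ is small, continuity in $\tau$ yields $\|g\|_{L^6(T,\infty)}\le2\varepsilon$.

**Step 3: convergence in $H^1$.** Let $X(\tau)=\|u\|_{L^{12/5}((T,\tau);W^{1,3})}$, which is finite by (A). Since $|\mathcal N|+|\nabla\mathcal N|\lesssim|u|(|u|+|\nabla u|)$, Hölder's inequality gives
$$
\|\mathcal N\|_{L^{12/7}((T,\tau);W^{1,3/2})}\lesssim\|g\|_{L^6(T,\tau)}X(\tau)\lesssim\varepsilon X(\tau).
$$
By (C), $X(\tau)\le C+C\varepsilon X(\tau)$. For small $\varepsilon$ it follows that $X$ is bounded, so $\mathcal N\in L^{12/7}((T,\infty);W^{1,3/2})$. Using (C) once more,
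$$
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^1}\lesssim\|\mathcal N\|_{L^{12/7}((t_1,t_2);W^{1,3/2})}\longrightarrow0\qquad(t_2>t_1\to\infty).
$$
Thus $U(-t)u(t)$ converges in $H^1$ to some $u^+$. Since $U(t)$ is unitary on $H^1$, the theorem follows. ∎

## References

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$, *Comm. Pure Appl. Math.* 57 (2004).

[DM] B. Dodson, J. Murphy, A new proof of scattering below the ground state for the non-radial focusing NLS, *Math. Res. Lett.* 25 (2018); arXiv:1712.09962.

[H] M. Hamano, Global dynamics below the ground state for the quadratic Schrödinger system in 5d, arXiv:1805.12245.

[HIN] M. Hamano, T. Inui, K. Nishimura, Scattering for the quadratic nonlinear Schrödinger system in $\mathbb R^5$ without mass-resonance condition, *Funkcial. Ekvac.* 64 (2021); arXiv:1903.05880.

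[IKN] T. Inui, K. Komada, K. Nishimura, Scattering of non-radial solutions for the fourth-order Schrödinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity, arXiv:2610.05802.

[IN] T. Inui, K. Nishimura, Scattering for the quadratic NLS system in $\mathbb R^5$ without mass resonance or radial symmetry, arXiv:2609.32364.

[MX] F. Meng, C. Xu, Scattering for mass-resonance nonlinear Schrödinger system in 5D, *J. Differential Equations* 275 (2021); arXiv:2001.06835.

[NP1] N. Noguera, A. Pastor, Scattering for quadratic-type Schrödinger systems in dimension five without mass-resonance, *Partial Differ. Equ. Appl.* 2 (2021); arXiv:2103.13472.

[NP2] N. Noguera, A. Pastor, A system of Schrödinger equations with general quadratic-type nonlinearities, *Commun. Contemp. Math.* 23 (2021); arXiv:1908.04159.

[NP3] N. Noguera, A. Pastor, Blow-up solutions for a system of Schrödinger equations with general quadratic-type nonlinearities in dimensions five and six, *Calc. Var. Partial Differential Equations* 61 (2022); arXiv:2003.11103.

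[P] B. Pausader, Scattering for the defocusing beam equation in low dimensions, *Indiana Univ. Math. J.* 59 (2010).

[T] T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schrödinger equation, *Dyn. Partial Differ. Equ.* 1 (2004).

[WY] H. Wang, Q. Yang, Scattering for the 5D quadratic NLS system without mass-resonance, *J. Math. Phys.* 60 (2019).
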